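# Blocking Delaunay triangulations: $n$ points do not suffice, and the minimum is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many points must be added to a planar set of $n$ points so that no two original points are Delaunay neighbours? Aichholzer et al. conjectured that $n$ suffice in convex position. We disprove this by a linear margin, and show that $36\lfloor n/35\rfloor$ points can be necessary in general position. We also prove that computing the minimum is NP-hard and give an efficient polynomial-time approximation scheme. This answers, for the Euclidean metric, the main question left open by Aronov, Dulieu and Hurtado.

## 1. Introduction

All disks and half-planes are open. A disk passes *through* the points of its boundary. For a finite set $P$, a *$P$-disk* is a disk through at least two points of $P$. A set $W$ of *witnesses* **blocks** $P$ if it stabs (has a point in) every $P$-disk. Equivalently, no two points of $P$ are adjacent in any Delaunay triangulation of $P\cup W$.

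Let $b(P)$ be the minimum size of a blocking set. Let $b(n)$ be the maximum of $b(P)$ over $n$-point sets in general position (no three points collinear, no four cocircular).

**Previous results.** Aronov, Dulieu and Hurtado [1] introduced the problem and proved $n\le b(n)\le 2n-2$. They called the complexity of finding a minimum blocking set "the most prominent issue" left open, and asked for approximation algorithms.

Aichholzer et al. [2] improved the upper bound to $3n/2$, and to $5n/4$ in convex position. They conjectured that $b(P)=|P|$ in convex position. Biniaz [4] proved $b(P)\ge |P|$ for every $P$ in general position.

Aichholzer et al. [3] showed that $5n/4-O(1)$ witnesses can be necessary if witnesses are forbidden inside the convex hull. For the unrestricted problem, they report trying without success to find any set with $b(P)>|P|$, and they repeat the algorithmic question. To my knowledge, both questions have remained open.

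**New results.**

**Theorem 1.** For all sufficiently large $n$, some set $P$ of $n$ points in convex and general position has $b(P)\ge(1+10^{-5})n$.

**Theorem 2.** For all $n$, $b(n)\ge 36\lfloor n/35\rfloor$.

**Theorem 3.** Deciding whether $b(P)\le k$ is NP-hard, even for sets in general position with polynomially bounded integer coordinates.

**Theorem 4.** Given $\varepsilon>0$ and a rational point set $P$ of bit size $L$, one can compute a blocking set of size at most $(1+\varepsilon)b(P)$, with algebraic coordinates, in time $f(\varepsilon)L^{O(1)}$.

**Corollary 5.** The limit $\lambda=\lim b(n)/n$ exists, is a computable real number, and satisfies $36/35\le\lambda\le3/2$.

The upper bound in Corollary 5 is that of [2]. The exact value of $\lambda$ remains open.

The measure in Section 2 refines the angle counts of Dillencourt [5] and Biniaz [4], and is closely related to Rivin's dihedral angles [6]. Point sets with two rows were also used in [3]. The separator in Section 6 adapts those of Smith and Wormald [9] and Chan [10].

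## 2. A measure on empty disks

A *$\delta$-perturbation* of a set moves each point by at most $\delta$. A $P$-disk is *empty* if it contains no point of $P$. Shrinking a $P$-disk towards one of its boundary points in $P$ produces an empty $P$-disk. So it suffices to stab the empty ones, and we always assume $W\cap P=\varnothing$. A set that blocks $P$ also blocks every subset of $P$.

The disk of radius $R$ through $p$ with inward unit normal $u$ contains $w$ exactly when $|w-p|^2<2R\langle w-p,u\rangle$. This gives two facts.

- **(F1)** If $\rho>0$ is less than half the minimum distance in $P$, the four points $p+(\pm\rho,0)$, $p+(0,\pm\rho)$ stab all $P$-disks through $p\in P$. In particular $b(P)\le4|P|$.
- **(F2)** If $P$ lies in the interior of $\operatorname{conv}W$, then $W$ stabs all sufficiently large disks through a point of $P$. This holds uniformly over small perturbations of $P$.

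Identify the plane with $\mathbb C$ and put
$$s_{pq}(w)=\arg\frac{w-p}{q-w}\in(-\pi,\pi].$$
Then $|s_{pq}(w)|=\pi-\angle pwq$, and $s_{pq}$ is positive to the left of the directed line $pq$. By the inscribed angle theorem, the disks through $p$ and $q$ are
$$D_{pq}(t)=\{w:|s_{pq}(w)-t|<\pi/2\},\qquad |t|<\pi/2. \tag{1}$$
Here $t$ is the angle from $q-p$ to the inward normal at $p$.

Define a measure $\mu$ on the empty $P$-disks by taking Lebesgue measure in $t$ for each unordered pair $\{p,q\}$. The finitely many disks through three points form a null set.

**Lemma 6.** If $|P|=n$, the empty $P$-disks have total measure $\pi(n-1)$. Those containing a given point $w\notin P$ have measure at most $\pi$.

*Proof.* Grow a disk through $p\in P$ with inward normal $u$. It reaches a second point of $P$ unless $p$ maximizes $\langle\cdot,u\rangle$ on $P$. Let $\kappa_p$ be the measure of these exceptional directions, so that $\sum_p\kappa_p=2\pi$. The empty $P$-disks through $p$ have measure $2\pi-\kappa_p$. Summing over $p$ counts almost every disk twice, so the total is $\pi(n-1)$.

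Now add $w$ to $P$. The total grows by $\pi$. We gain the disks through $w$, of measure at most $2\pi$, and lose those containing $w$. ∎

Given $W$, let $\mu_0$ be the measure of the empty $P$-disks containing no witness, and $\mu_2$ the measure of those containing at least two. Integrating the number of witnesses in a disk gives
$$\pi|W|\ \ge\ \pi(n-1)-\mu_0+\mu_2. \tag{2}$$

Our constructions start from degenerate sets. The next lemma lets us pass to general position, even though witnesses may be arbitrarily close to $P$.

**Lemma 7.** Fix $P$, and let $P'=\{p':p\in P\}$ be a $\delta$-perturbation. For each $w\notin P'$ there is $\tilde w\notin P$ with $|w-\tilde w|\le\delta$ such that, for all distinct $p,q\in P$,
$$s_{p'q'}(w)=s_{pq}(\tilde w)+o(1)\pmod{2\pi}$$
as $\delta\to0$, uniformly in $w$.

*Proof.* If $|w-p'|\le\sqrt\delta$ for some $p$, put $\tilde w=w-p'+p$. Otherwise put $\tilde w=w$. For small $\delta$ and each $q\in P$, either $w-q'=\tilde w-q$, or these vectors differ by at most $2\delta$ and the first has length at least $\sqrt\delta$. Their arguments therefore differ by $O(\sqrt\delta)$. ∎

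## 3. Convex position: proof of Theorem 1

We force $\mu_2$ in (2) to be linear in $n$. Take two rows,
$$P=\{(i,0):0\le i\le54k\}\ \cup\ \{(18j,36):0\le j\le3k\},$$
with $i,j$ integers, so that $n=57k+2$.

**Proposition 8.** For this $P$, every $W$ with $\mu_0<1/10$ has $\mu_2\ge k/505$.

*Proof.* **Central disks.** For $x\in[0,54k]$, let $a\le\frac12$ and $a'\le9$ be the distances from $x$ to the nearest abscissa in the bottom and top row. There is an empty disk $S(x)$ through a point $p$ of the bottom row and a point $q$ of the top row, with centre
$$\bigl(x,\ 18+(a'^2-a^2)/72\bigr).$$
Its centre is at distance between 16 and 20 from the line of each row, and its radius $R$ is less than 20. The centre of $D_{pq}(t)$ moves with speed $2R^2/|p-q|<23$. Hence the disks $S(x)$, for $x$ in an interval of length $\ell$, have measure at least $\ell/23$.

**One witness per edge.** An *edge* joins consecutive points of a row and has length $g\in\{1,18\}$. Orient it with the strip between the rows on its left. Its disks $D(t)$ with $t\le1/10$ reach less than $g$ into the strip, and are empty. Since $\mu_0<1/10$, we can choose for each edge a witness $w\in D(t)$ with $0\le t\le1/10$. Witnesses chosen for different rows are distinct.

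Use coordinates in which the edge is $[0,g]\times\{0\}$, the strip is above it, and $w=(u,v)$ has $u\le g/2$. Then
$$u^2+v^2<gu+gv\tan t. \tag{3}$$
Put $\gamma=g/252\le1/14$. Call the edge *bad* if $v<0$ and $|v|>\gamma u$, and *good* otherwise. Whenever $v<0$, (3) places $w$ in the disk that has the edge as a diameter, and in particular $u>0$.

**Claim A.** The witness of a good edge lies in every central disk whose centre, in these coordinates, is $(x,h)$ with $g/3\le x\le g/2$.

Such a disk passes through the origin and has $16\le h\le20$. We need $u^2+v^2<2xu+2hv$.

- If $v\ge0$ and $u\le0$, this follows from (3).
- If $v\ge0$ and $u>0$, it follows from $u<2x$ and $v<2h$.
- If $v<0$, then $|v|\le\gamma u$, so
$$u^2+v^2+2h|v|\le gu\Bigl(\frac{1+\gamma^2}{2}+\frac{40}{252}\Bigr)<\frac23gu\le2xu.$$

**Claim B.** If three consecutive edges are bad, then one of them has a set of empty disks of measure at least $1/505$ that are stabbed twice.

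Use the coordinates of the middle edge and its witness $w$. The angle $\theta$ subtended at $w$ by the neighbouring edge $[-g,0]\times\{0\}$ satisfies
$$\tan\theta=\frac{g|v|}{gu+u^2+v^2}>\frac{|v|}{2u}>\frac1{504}.$$
Thus $\theta>1/505$. By (1), $w$ lies in that edge's disks $D(t)$ for $t<-\pi/2+\theta$. That edge's own witness has $-\pi/2<s<0$, so it lies in all its disks with $t\le0$. The two witnesses are distinct, because they lie in disjoint diametral disks.

**Counting.** Split the top row into $k$ blocks of three edges. If all three edges of a block are bad, apply Claim B.

Otherwise, by Claim A, a top witness stabs $S(x)$ for all $x$ in an interval $[18j+6,18j+9]$ or $[18j+9,18j+12]$ within the block. This interval consists of three bottom edges. If all three are bad, apply Claim B. If one is good, its witness also stabs $S(x)$ on a subinterval of length $1/6$, and these disks have measure at least $1/138$.

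Each block therefore contributes at least $1/505$ to $\mu_2$, and different blocks contribute disjoint sets of disks. ∎

Let $P'$ be a $\delta$-perturbation of $P$ in convex and general position. One is obtained by bending the rows outward and then perturbing generically. Apply Lemma 7 to a minimum blocking set of $P'$, which has at most $4n$ points. By (1), the resulting set has $\mu_0=o(1)$ with respect to $P$ as $\delta\to0$. For small $\delta$, Proposition 8 and (2) give
$$b(P')\ge n-2+k/1600.$$
For arbitrary $n$, take $k=\lfloor(n-2)/57\rfloor$ and add at most 56 points, keeping convex and general position. Since $57\cdot1600<10^5$, Theorem 1 follows. ∎

## 4. Thirty-five points that need thirty-six witnesses

Let $\alpha=\pi/17$. Let $X$ be the regular 17-gon whose vertex $p_i$ lies on the unit circle at argument $2i\alpha$, with indices modulo 17. *Edge $i$* is $p_ip_{i+1}$, and its outward normal has argument $\nu_i=(2i+1)\alpha$.

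A witness $w$ *hides* a direction $u$ from a polygon if $\langle w,u\rangle>\langle p,u\rangle$ for every vertex $p$. A direction hidden by no witness is *exposed*. We show that 17 witnesses blocking $X$ leave exposed directions in every quarter of the circle.

**Lemma 9.** There is $\eta>0$ with the following property. Let $X'$ be an $\eta$-perturbation of $X$, and let $W$ stab all $X'$-disks of radius at most $1/\eta$. Then $|W|\ge17$. If $|W|=17$, each arc $[\nu_i+\eta,\nu_{i+4}-\eta]$ contains an exposed direction.

*Proof.* **Step 1: coordinates.** Call a point *inner* or *outer* according as it lies inside or outside the unit circle. For such a point put
$$a_i(w)=\frac12\int_{\text{arc }p_ip_{i+1}}\frac{\bigl|1-|w|^2\bigr|}{|z-w|^2}\,|dz|.$$
This Poisson integral is $\pi$ times the harmonic measure of the arc. Hence $\sum_i a_i(w)=\pi$, and for fixed $w$ the entries $a_i(w)$ are nonincreasing in the angle between $\arg w$ and $\nu_i$. Also
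$$s_{p_ip_{i+1}}(w)\equiv-\alpha\pm(\pi-a_i(w))\pmod{2\pi}, \tag{4}$$
with $+$ for inner and $-$ for outer points. Indeed, for a suitable branch of $s$, both sides are bounded harmonic functions with the same boundary values.

Let $0<\tau<\pi-\alpha$. By (1) and (4), the disk $D_{p_ip_{i+1}}(\pi/2-\alpha-\tau)$ contains an inner $w$ exactly when $a_i(w)>\tau$. It contains an outer $w$ exactly when $a_i(w)>\pi-\tau$.

**Step 2: passing to a limit.** Suppose there are counterexamples with $\eta\to0$. We may assume that $|W|\le17$ is constant and that, if $|W|=17$, the failing arc is the one with $i=0$.

Transfer the witnesses to $X$ by Lemma 7, moving them very slightly off the unit circle if necessary. Pass to a subsequence in which each witness stays inner or stays outer, converges on the Riemann sphere, and has a convergent vector $(a_i)$. From now on $a_i(w)$ denotes the limit.

Let $I_i$ and $O_i$ be the maxima of $a_i$ over the inner and outer witnesses, with an empty maximum equal to 0. For each $\tau\in(0,\pi-\alpha)$, Step 1 and Lemma 7 give $I_i\ge\tau$ or $O_i\ge\pi-\tau$. Therefore
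$$I_i\ge\pi-\alpha\quad\text{or}\quad I_i+O_i\ge\pi. \tag{5}$$

**Step 3: structure of the limit.** Say that $w$ *owns* edge $i$ if $a_i(w)\ge\pi-\alpha$. Its other entries then sum to at most $\alpha$, so it owns only one edge.

Suppose $h$ edges have no owner. Then at most $h$ witnesses are non-owners. On an unowned edge, (5) gives $I_i+O_i\ge\pi$. Both terms exceed $\alpha$, so both are attained by non-owners. These $2h$ entries sum to at least $h\pi$, while all entries of all non-owners sum to at most $h\pi$. Consequently:

- there are exactly $h$ non-owners, $|W|=17$, and each owned edge has exactly one owner;
- these $2h$ entries are the only nonzero entries of non-owners.

Each non-owner has at least two nonzero entries, hence exactly two. By the Poisson formula, it converges to a vertex $p_j$ and its nonzero entries are $a_{j-1}$ and $a_j$.

Each unowned edge is thus linked to a neighbouring edge by one inner witness, and to a neighbouring edge by one outer witness. These links form cycles that alternate between inner and outer witnesses. As 17 is odd, all these cycles have length two. So the unowned edges come in pairs $\{j-1,j\}$, each served by two witnesses converging to $p_j$.

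**Step 4: hidden directions.** We bound the measure of the hidden directions in $A=[\nu_0,\nu_4]$, ignoring $o(1)$ terms. The length of $A$ is $8\alpha$.

Witnesses converging to $p_j$ hide only directions in $[\nu_{j-1},\nu_j]$. For a pair of non-owners this matters only if $1\le j\le4$, and then we charge $\alpha$ to each of the edges $j-1$ and $j$.

For the owner $w_i$ of edge $i$, put $d_i=\pi-a_i(w_i)\le\alpha$. The directions in which $w_i$ lies beyond both ends of its edge form an arc of length $|s_{p_ip_{i+1}}(w_i)|$. By (4), this is $\alpha-d_i$ for an inner owner and $\alpha+d_i$ for an outer owner. If this length is positive, $w_i$ is on the exterior side of its edge and the arc contains the outward normal. The length is at most $2\alpha$, so only owners of edges $0,\dots,4$ matter.

The hidden measure in $A$ is therefore at most
$$5\alpha+\sum_{w_i\text{ outer}}d_i-\sum_{w_i\text{ inner}}d_i, \tag{6}$$
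where both sums run over the owned edges among $0,\dots,4$.

If $w_i$ is outer and $d_i>0$, then (5) gives an inner witness with $a_i\ge d_i$. By Step 3, it is the owner $w_j$ of another edge. Assign $i$ to this $j$. Since $\sum_{i\ne j}a_i(w_j)=d_j$, the terms assigned to any $j\in\{0,\dots,4\}$ are cancelled in (6).

If $i$ is at cyclic distance $r$ from $j$, then $a_i(w_j)\le d_j/(2r-1)$. This is because, by the monotonicity in Step 1, the $2r-2$ edges at distances $1,\dots,r-1$ from $j$ have entries at least as large. For $j\notin\{0,\dots,4\}$, the distances from $0,\dots,4$ to $j$ are at least $1,2,3,2,1$. So (6) is at most
$$\Bigl(5+1+\tfrac13+\tfrac15+\tfrac13+1\Bigr)\alpha=\Bigl(8-\tfrac2{15}\Bigr)\alpha.$$
This contradicts the assumption that all of $[\nu_0+\eta,\nu_4-\eta]$ is hidden. ∎

Now take two tiny polygons and the point midway between them:
$$U_\epsilon=(1+\epsilon X)\ \cup\ \{0\}\ \cup\ (-1-\epsilon X).$$
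This set has 35 points. Since $\nu_8=\pi$, each polygon has an edge facing the origin.

**Lemma 10.** For small $\epsilon$, every set $W$ blocking an $\epsilon^2$-perturbation of $U_\epsilon$ has at least 36 points within distance 13 of the origin.

*Proof.* Let $o$ be the perturbed origin, and let $B_\pm$ be the disks of radius $\sqrt\epsilon$ about $\pm1$. Lemma 9, rescaled, applies to each $W\cap B_\pm$. So each $B_\pm$ contains at least 17 witnesses. If both contain at least 18, we are done.

Suppose $B_+$ contains exactly 17. They leave two directions exposed, one on each side of the direction $\pi$, at angles in $[\eta,8\alpha]$ from it. For each such direction $u$, take the disk through $o$ and a $u$-extreme vertex of the polygon, with inward normal $u$ at that vertex.

These two disks miss $W\cap B_+$, because the directions are exposed. Their radii are at most $1/(2\cos8\alpha)+o(1)<6$. For small $\epsilon$ they miss $B_-$, and their inward normals at $o$ lie in the open first and fourth quadrants. In particular, there is a witness outside $B_+\cup B_-$. The same argument applies to $B_-$. This settles the case in which exactly one of $B_\pm$ contains 17 witnesses.

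If both contain 17, we obtain four disks through $o$ whose inward normals lie in the four open quadrants. They have no common point, so they need two further witnesses. All disks used lie within distance 13 of the origin. ∎

*Proof of Theorem 2.* Take $\lfloor n/35\rfloor$ far-apart translates of $U_\epsilon$, add the remaining points, and perturb into general position. Apply Lemma 10 to each translate. ∎

## 5. NP-hardness

We first build a cluster whose blocking number is known exactly and which has an optimal blocking set surrounding it. From far away, such a cluster acts as a witness at a position of our choice.

### 5.1 The cluster

**Lemma 11.** For every open arc $J$ of directions, $X$ has a blocking set of 18 points that hides all directions outside $J$. It can be chosen to include the origin and to have the origin in the interior of its convex hull.

*Proof.* By symmetry, assume that $J$ meets $(-\alpha,\alpha)$. Choose $x_0>x_1>\dots>x_{16}$ with $[x_{16},x_0]\subset J\cap(-\alpha,\alpha)$. Let $w_i$ be the point with argument $\nu_i+x_i$ on the circle through $0,p_i,p_{i+1}$.

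The triangle $p_iw_ip_{i+1}$ has angle $\alpha-x_i$ at $p_i$ and $\alpha+x_i$ at $p_{i+1}$. Hence $w_i$ hides the arc $(\nu_i+x_i-\alpha,\ \nu_i+x_i+\alpha)$. These arcs cover all directions outside $[x_{16},x_0]$.

Move each $w_i$ slightly inside its circle. By compactness, all directions outside $J$ stay hidden. Now $\angle p_i0p_{i+1}+\angle p_iw_ip_{i+1}>\pi$, so every disk through $p_i$ and $p_{i+1}$ contains $0$ or $w_i$. Every empty $X$-disk passes through two consecutive vertices. Thus $\{0,w_0,\dots,w_{16}\}$ has the required properties. ∎

**Lemma 12.** There are a rational 70-point set $Z$, a 72-point set $W_Z$, and constants $\zeta>0$ and $R>1$ such that every $\zeta$-perturbation $Z'$ of $Z$ satisfies the following.

1. $Z'$ and $W_Z$ lie in the disk $B$ of radius $R$ about the origin.
2. Every set blocking $Z'$ has at least 72 points in $B$.
3. $W_Z$ blocks $Z'$, and stabs every disk of radius at least $R$ through a point of $Z'$.

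*Proof.* Let $m=(30,30)$ and $Z_\epsilon=U_\epsilon\cup(m+U_\epsilon)$. Lemma 10 gives the lower bound of 72. As $\epsilon\to0$, the set $Z_\epsilon$ collapses to
$$Q=\{-1,\,0,\,1,\,m-1,\,m,\,m+1\}.$$

Pair the polygon centres as $\{1,m+1\}$ and $\{-1,m-1\}$. Each pair $\{c,c'\}$ spans a side of $\operatorname{conv}Q$ that contains no other point of $Q$. So there is an interval of disks through $c$ and $c'$ whose closures miss the rest of $Q$. Choose two disjoint nondegenerate closed subintervals $\mathcal I_c$ and $\mathcal I_{c'}$. Let $J_c$ be the arc of inward normals at $c$ of the disks in $\mathcal I_c$.

Give the polygon at each centre $c$ a scaled copy of a fixed set from Lemma 11, with all exposed directions in $J_c$. This defines a set $W_\epsilon$ of 72 witnesses.

*For small $\epsilon$, $W_\epsilon$ blocks $Z_\epsilon$.* Otherwise take unstabbed empty $Z_\epsilon$-disks with $\epsilon\to0$. None passes through two vertices of the same polygon. So a subsequence converges to a disk or half-plane $D$ through two distinct points of $Q$ and containing no point of $Q$.

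These two points are not $0$ and $m$. Indeed, $1$ and $m-1$ lie on opposite sides of the segment $0m$ and both see it at an obtuse angle. So one of the two points is a centre $c$.

Magnify by $1/\epsilon$ about $c$. A further subsequence of the disks converges to a half-plane through a polygon vertex that misses that polygon's witnesses. The inward normal of $D$ at $c$ is therefore exposed, and lies in $J_c$. There is only one empty $Q$-disk through $c$ with this normal, and the corresponding half-plane contains $c'$, so $D\in\mathcal I_c$. The second point must then be $c'$, and the same argument gives $D\in\mathcal I_{c'}$. This is a contradiction.

*For small $\epsilon$, $Z_\epsilon$ is interior to $\operatorname{conv}W_\epsilon$.* The four centres are interior, and hence so are $0$ and $m$. If a vertex of the polygon at $c$ were not interior, some half-plane through it would miss $W_\epsilon$. Its inward normal $u$ would be exposed, and so would lie in $J_c$. But $\langle c'-c,u\rangle$ has a positive minimum on $J_c$. For small $\epsilon$, the half-plane therefore contains the witness $c'$, a contradiction.

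Fix such an $\epsilon$ and put $W_Z=W_\epsilon$. Fact (F2) supplies $R$, which we enlarge as needed. The $Z_\epsilon$-disks of radius at most $R$ form a compact family, and being stabbed is an open condition. So blocking persists under small perturbations. Let $Z$ be a sufficiently close rational perturbation of $Z_\epsilon$, and take $\zeta$ small. ∎

### 5.2 Proof of Theorem 3

We use two known results. Vertex cover is NP-hard for planar graphs of maximum degree three [7]. Such graphs can be drawn in polynomial time on a grid of polynomial size, with edges as internally disjoint grid paths [8].

**The graph.** Scale such a drawing by 200 and cut each grid segment into 20 pieces of length 10. In the middle of one grid segment of each original edge, replace nine pieces by ten of length 9. Let $G$ be the graph whose edges are the pieces.

Each original edge has received an even number $2j$ of subdivision vertices, which increases the vertex cover number by exactly $j$. So computing the vertex cover number $\operatorname{vc}(G)$ is NP-hard. The graph $G$ is triangle-free.

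**Disks and terminals.** For each edge $e$ of $G$, let $D_e$ be the disk of radius 6 about its midpoint. Midpoints of nonadjacent edges are more than 15 apart, so their disks have disjoint closures.

Use coordinates centred at the midpoint of $e$, with the positive $x$-axis pointing to an endpoint that is interior to a grid segment. Put two *terminals* on the boundary of $D_e$ at $(3.6,\pm4.8)$. Every other midpoint lies on the $x$-axis at distance at least 9, or at $(-5,\pm5)$, or at distance more than 15. So both terminals are more than 7 from every other midpoint. In particular, any two terminals are more than 1 apart.

**Sites.** For a terminal $p$ of $e$, use coordinates with $p=0$ and the centre of $D_e$ at $(0,6)$. Write $z^*=z/|z|^2$ for inversion at $p$. Put three *sites* at the points whose inverses are
$$(3,\tfrac1{12}-\delta),\qquad(-3,\tfrac1{12}-\delta),\qquad(0,-3),$$
where $\delta>0$ is a small rational constant. These sites are within $1/3$ of $p$, and lie outside the closures of all the disks $D_{e'}$.

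**Claim.** There are absolute constants $\delta,\xi>0$ such that the following holds after any $\xi$-perturbation of the terminals and sites. If a disk through two terminals contains no site, then the terminals belong to the same edge $e$, and the disk contains both endpoints of $e$.

*Proof.* Invert at one of the terminals, $p$, and let $T$ be the triangle with the three vertices displayed above. A disk through $p$ and another terminal $q$ becomes a half-plane through $q^*$, and $|q^*|<1$. For a point $z$ at distance $\rho$ from the centre of $D_e$,
$$\frac1{12}-\operatorname{Im}z^*=\frac{\rho^2-36}{12|z|^2},\qquad |z|\le\rho+6.$$

If $q$ belongs to another edge, then $\rho>7$, so $\operatorname{Im}q^*\le\frac1{12}-\frac1{156}$. For small $\delta$, the point $q^*$ is then interior to $T$ by a fixed margin. Every half-plane through it contains a vertex of $T$.

If $q$ is the other terminal of $e$, then $\operatorname{Im}q^*=\frac1{12}$. A half-plane through $q^*$ that misses the two upper vertices of $T$ has inward normal within $O(\delta)$ of straight up. The endpoints of $e$ have $\rho\le5$. Their inverses lie in the unit disk at height at least $\frac1{12}+\frac1{132}$. For small $\delta$, the half-plane contains them.

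A $\xi$-perturbation moves all these inverses by $O(\xi)$, so both conclusions persist when $\xi$ is small compared with $\delta$. ∎

**The instance.** Take $R$ and $\xi$ rational, and $\zeta\le1$. Let $P$ consist of the terminals and, for each site $f$, the cluster $f+(\xi/R)Z$. Perturb $P$ by at most $\zeta\xi/R$ into general position.

This can be done greedily on a grid of mesh $\Theta(|P|^{-3})$. Each new point must avoid $O(|P|^3)$ lines and circles, and each of these contains at most $2M$ points of an $M\times M$ grid. After scaling, the coordinates are polynomially bounded integers.

There are $6|E(G)|$ sites. We show that, for a small enough constant $\xi$,
$$b(P)=432\,|E(G)|+\operatorname{vc}(G). \tag{7}$$

*Lower bound.* By Lemma 12, a blocking set has at least 72 witnesses within $\xi$ of each site, and these neighbourhoods are disjoint. For each $e$, choose a disk $D'_e$ through its perturbed terminals that is within $O(\xi)$ of $D_e$. These disks miss the neighbourhoods of the sites, and nonadjacent edges have disjoint disks.

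The edges whose disks contain a given witness are thus pairwise adjacent. As $G$ is triangle-free, they share a vertex. So stabbing all the disks $D'_e$ takes at least $\operatorname{vc}(G)$ further witnesses.

*Upper bound.* Take $f+(\xi/R)W_Z$ at every site $f$, together with the points of a minimum vertex cover.

A $P$-disk through a cluster point either passes through a second point of that cluster or has radius at least $\xi$. In both cases it is stabbed, by Lemma 12. A disk through two terminals is stabbed by the Claim, because there is a witness within $\xi$ of every site and the vertex cover contains an endpoint of every edge.

This proves (7) and Theorem 3. ∎

Since $b(P)$ is an integer of size at most $4|P|$, Theorem 3 also excludes a fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$.

## 6. The approximation scheme

**Lemma 13.** Given a set $Q$ of $k>40$ points, one can find in polynomial time a square with boundary $\Gamma$ and a set $F_Q$ of $O(\sqrt k)$ points such that:

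1. the closed square and its complement each contain at least $k/20$ points of $Q$;
2. $F_Q$ stabs every $Q$-disk whose closure meets $\Gamma$.

*Proof.* Take a smallest closed axis-parallel square containing at least $k/20$ points, and let $\ell$ be its side. The concentric square of side $3\ell$ is covered by 16 squares of side $3\ell/4$, so it contains fewer than $4k/5$ points.

Divide the region between the two squares into $h=\lceil\sqrt k\rceil$ concentric open frames of width $\ell/h$. One frame contains at most $\sqrt k$ points. Let $\Gamma$ be its middle curve. Put into $F_Q$ the four points of (F1) for each point of $Q$ in this frame.

Any remaining $Q$-disk whose closure meets $\Gamma$ passes through a point outside the frame, so its diameter is at least $\ell/(2h)$. It contains a disk of exactly that diameter whose closure meets $\Gamma$. All such disks are stabbed by the points of a grid of mesh $\ell/(4h)$ that lie within $\ell/(2h)$ of $\Gamma$. Add these $O(h)$ points to $F_Q$. ∎

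*Proof of Theorem 4.* Fix $r\ge40$. Apply Lemma 13 recursively until $P$ is partitioned into sets $P_j$ of size at most $r$. Let $F$ be the union of all the sets $F_Q$.

Charge $O(1/\sqrt k)$ to each point of each set of size $k$ that is split. Sizes shrink by a factor of at least $20/19$ at each split, so the charges to one point sum to $O(1/\sqrt r)$. Hence $|F|=O(n/\sqrt r)$.

Let $\mathcal F_j$ be the family of $P_j$-disks that miss $F$. Every $P$-disk that misses $F$ belongs to some $\mathcal F_j$. Disks from different families lie on opposite sides of a separating curve, so they are disjoint. If $\tau_j$ is the minimum number of points that stab $\mathcal F_j$, then
$$\sum_j\tau_j\ \le\ b(P)\ \le\ \sum_j\tau_j+O(n/\sqrt r). \tag{8}$$

To compute $\tau_j$, parametrize the disks through each pair in $P_j$ by the position of the centre on the bisector. Missing a given point is a linear condition on this parameter. So the disks that miss $F$ form an interval with rational or infinite endpoints, computable in polynomial time.

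Also $\tau_j\le4r$. The statement that a given number of points stab $\mathcal F_j$ is therefore a first-order formula over the reals whose size, apart from its rational coefficients, depends only on $r$. Quantifier elimination [11] decides such a formula and returns an algebraic solution in time $f(r)L^{O(1)}$.

Output $F$ together with optimal stabbing sets for all the $\mathcal F_j$. By (2), $b(P)\ge n-1$. So (8) gives the ratio $1+\varepsilon$ for some $r=O(\varepsilon^{-2})$. ∎

*Proof of Corollary 5.* Take a $k$-point set $P$ in general position with $b(P)=b(k)$. By (F2), three points stab all $P$-disks above some radius. The remaining $P$-disks lie in a bounded region and need at least $b(k)-3$ witnesses. Far-apart generic congruent copies of $P$ give
$$\liminf_{n\to\infty}\frac{b(n)}n\ge\frac{b(k)-3}{k}.$$
This holds for every $k$, so the limit $\lambda$ exists.

Put $\lambda_r=\max_{k\le r}(b(k)-3)/k$. For $n>r$, each set $P_j$ in the recursion has at least $r/20$ points, and $\tau_j\le\lambda_r|P_j|+3$. So (8) gives
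$$\lambda_r\le\lambda\le\lambda_r+O(r^{-1/2}),$$
with an effective constant. Each $b(k)$ is computable by quantifier elimination, and hence $\lambda$ is computable. The numerical bounds follow from Theorem 2 and [2]. ∎
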